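\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Classification of Hamiltonian Structures of the Perturbation Equations of KdV Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newenvironment{result}[1]{\begin{quote}\textbf{(#1)}\ \itshape}{\end{quote}}
\begin{document}
\maketitle

\begin{abstract}
The perturbation equations of the KdV hierarchy are studied for any number of small parameters and any truncation of the perturbation series. They are shown to be Hamiltonian if and only if the truncated series form a Frobenius algebra, and all their local Hamiltonian operators are determined. In particular, the KdV equation coupled with two copies of its linearization has no local or pseudo-differential Hamiltonian structure, and in the periodic case no smooth one near the zero solution. This answers a question of Ma. The criterion is extended to a class of multi-component dispersive systems in any dimension, and to the perturbation equations in $1+2$ dimensions.
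\end{abstract}

When a solution of a soliton equation is expanded in small parameters, the coefficients of the expansion satisfy a triangular system, called a perturbation equation. Such systems inherit the symmetries and conservation laws of the original equation, and one would like to know whether they also inherit its Hamiltonian structures. Following Tamizhmani and Lakshmanan \cite{TL}, Ma and Fuchssteiner \cite{MF} found a Hamiltonian pair for the one-parameter perturbation equations of the KdV hierarchy. Their construction was extended to other hierarchies \cite{MF2} and to multiple scales \cite{Ma02}. Strachan and Zuo \cite{SZ1,SZ2} replaced the truncated series by an arbitrary commutative Frobenius algebra, and obtained several Hamiltonian pairs for one system by varying the trace form. Recently Carlet, Makris and Shadrin \cite{CMS} proved that the lift by a Frobenius algebra preserves the Schouten bracket of all local polyvector fields.

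All of these are existence results. They do not tell whether the known structures are the only ones, or what happens when the algebra is not Frobenius. The simplest case left out is the first order perturbation in two parameters,
\begin{equation}
u_t=K(u),\quad v_t=K'(u)[v],\quad w_t=K'(u)[w],
\label{coupling}
\end{equation}
where the prime denotes the Gateaux derivative. Ma and his coauthors have posed the existence of a Hamiltonian structure for (\ref{coupling}) as a basic question on integrable couplings (see the concluding remarks of \cite{MMZ}, and also \cite{MG}).

In this letter we settle both problems for the KdV hierarchy
\begin{equation}
u_t=K_n(u)=\p G_n=MG_{n-1},\quad M=\p^3+4u\p+2u_x,\quad \p=\frac{d}{dx},\quad n\ge1 .
\label{kdvh}
\end{equation}
Here $G_{-1}=\frac12$, $G_0=u$, $G_1=u_{xx}+3u^2,\dots$ are the gradients of the polynomial conserved functionals $H_{-1},H_0,H_1,\dots$, and $\p,M$ form a Hamiltonian pair \cite{Magri,Olver}. Each $G_n$ is homogeneous of weight $2n+2$ when $u$ has weight $2$ and $\p$ has weight $1$. We shall find every pseudo-differential operator that is invariant under a perturbation equation, and deduce that the Frobenius condition is necessary as well as sufficient. For periodic fields we shall prove the necessity without any assumption of locality. We then treat more general systems and the $1+2$ dimensional case. The results are stated as (I)--(V) below.

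The methods have known origins. The comparison of leading coefficients and the fractional powers of a recursion operator belong to the symmetry approach \cite{MSS}. Hamiltonian operators are sought among the solutions of a linear equation, as in \cite{KKV}. The symbolic representation is that of \cite{MNW}, and the resonance arguments are of the kind used for conservation laws in \cite{ZS}.

\medskip

Let us begin with the algebra behind a perturbation expansion. A truncation in the parameters $\eps_1,\dots,\eps_r$ is specified by a proper ideal $I$ of neglected polynomials, which contains all monomials of sufficiently high degree. Put
\[
A=\R[\eps_1,\dots,\eps_r]/I .
\]
Let $\pi:A\to\R$ be evaluation at $\eps_1=\dots=\eps_r=0$, and let $\m=\ker\pi$. The elements of $\m$ are nilpotent and all other elements are invertible. Choose a basis $e_0=1,e_1,\dots,e_N$ of $A$ with $e_1,\dots,e_N\in\m$. The perturbation equation of (\ref{kdvh}) is the system for $\eta=(\eta_0,\dots,\eta_N)^T$ given by
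\begin{equation}
U_t=K_n(U),\qquad U=\sum_{i=0}^N\eta_ie_i .
\label{pe}
\end{equation}
Its first component is $\eta_{0t}=K_n(\eta_0)$. The equations of \cite{MF} correspond to $A=\R[\eps]/(\eps^{N+1})$.

The algebra $A$ is called Frobenius if it has a linear form $\tau$ such that the bilinear form $\tau(ab)$ is non-degenerate. We shall detect this property by means of the following ideal of the commutative algebra $B=A\otimes A$:
\[
Z=\{\theta\in B:\ (\Delta a)\theta=0\ \text{for all } a\in A\},\qquad \Delta a=a\otimes1-1\otimes a .
\]
For $\theta\in Z$ we write $a\theta$ for $(a\otimes1)\theta=(1\otimes a)\theta$. An element $\theta\in B$ defines a map $A^*\to A$, $\lambda\mapsto(1\otimes\lambda)\theta$. It belongs to $Z$ exactly when this map is $A$-linear, where $(a\lambda)(b)=\lambda(ab)$.

Suppose that $\theta\in Z$ and $(\pi\otimes1)\theta\ne0$. The image of $\theta$ is then an ideal containing an invertible element, so $\theta(\tau)=1$ for some $\tau\in A^*$. Since $\theta(a\tau)=a$, we have $a\tau\ne0$ for $a\ne0$, which says that $\tau(ab)$ is non-degenerate. Hence
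\begin{equation}
(\pi\otimes1)Z=0\quad\text{if $A$ is not Frobenius.}
\label{trace}
\end{equation}
This is a known property of the trace of the canonical module \cite{HHS}. If $A$ is Frobenius, then $a\mapsto a\tau$ identifies $A$ with $A^*$, and the elements of $Z$ become the multiplications by elements of $A$.

Next we fix the meaning of a Hamiltonian structure. Throughout the letter, operators and functionals have no explicit dependence on $t$. For the present, their coefficients may be arbitrary smooth functions of $x$, $\eta$ and finitely many derivatives of $\eta$, on a connected open set. We identify a matrix pseudo-differential operator $(P^{ij})$ with the $B$-valued operator $P=\sum P^{ij}e_i\otimes e_j$. Write $\ell(u)=K_n'(u)$, and let $\ell^*(u)$ be its formal adjoint. The linearization of (\ref{pe}) is $\ell(U)$, acting by multiplication in $A$. Therefore the invariance of $P$ under the flow reads
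\begin{equation}
P'[K_n(U)]=\ell(U\otimes1)\,P+P\,\ell^*(1\otimes U).
\label{noether}
\end{equation}
Solutions of (\ref{noether}) are called Noether operators.

A local Hamiltonian structure is a representation $\eta_t=P\,\delta H/\delta\eta$ with a Hamiltonian differential operator $P$ and a local functional $H$. The Jacobi identity then implies (\ref{noether}) \cite[Section 7.3]{Olver}. By a pseudo-differential Hamiltonian structure we mean a skew-adjoint Noether operator $P=C_1C_2^{-1}$, with matrix differential operators $C_1,C_2$, together with a functional $H$ and a vector function $F$ such that
\begin{equation}
\eta_t=C_1F,\qquad \frac{\delta H}{\delta\eta}=C_2F .
\label{nonlocal}
\end{equation}
The relations (\ref{nonlocal}) are the usual reading of a nonlocal Hamiltonian equation \cite{DK}. We require only invariance in place of the Jacobi identity, which makes the non-existence results stronger.

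\medskip

We now solve (\ref{noether}), starting with a supply of solutions. The recursion operator $\Phi=M\p^{-1}$ satisfies $\Phi'[K_n]=[\ell,\Phi]$. Let $R=\p+\cdots$ be its square root, whose coefficients are differential polynomials in $u$. The operator $X=R'[K_n]-[\ell,R]$ satisfies $XR+RX=0$, and the leading coefficient of this relation shows that $X=0$. Since $\ell\p+\p\ell^*=0$, every $R^j\p$, $j\in\mathbb Z$, is a Noether operator of the scalar equation. On $Z$ the two factors of $B$ act in the same way, and so
\begin{equation}
\theta R^j(U)\p,\qquad \theta\in Z,\quad j\in\mathbb Z,
\label{basic}
\end{equation}
solves (\ref{noether}). Its leading term is $\theta\p^{j+1}$.

Conversely, let $P=p\p^k+q\p^{k-1}+\cdots$ be any solution. Take first the KdV equation itself, for which $\ell=\p^3+6u\p+6u_x$. The left side of (\ref{noether}) has order at most $k$, whereas the right side is
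\[
3p_x\p^{k+2}+\bigl(3p_{xx}+3q_x+6(\Delta U)p\bigr)\p^{k+1}+\cdots .
\]
It follows that
\begin{equation}
p_x=0,\qquad q_x+2(\Delta U)p=0 .
\label{lead}
\end{equation}
Thus $p$ is a constant. The variational derivative of the second equation with respect to $\eta_i$ gives $(\Delta e_i)p=0$ for every $i$, that is, $p\in Z$. We may therefore subtract the solution $pR^{k-1}(U)\p$ from $P$. This lowers the order, and the step can be repeated indefinitely.

For the higher KdV equations, we linearize (\ref{kdvh}) at a constant $c$ and get
\[
K_n'(c)=(\p^2+4c)K_{n-1}'(c)+2G_{n-1}(c)\p,\qquad K_0'(c)=\p .
\]
For $n\ge0$ we have $G_n(0)=0$, and $dG_n(c)/dc$ is the coefficient of $\p$ in $K_n'(c)$. Induction on $n$ now gives
\begin{equation}
\ell(c)=\sum_{j=0}^n g_jc^j\p^{s-2j},\qquad s=2n+1,\quad g_0=1,\quad g_1=2s,
\label{disp}
\end{equation}
where all $g_j$ are positive rational numbers. By homogeneity, $\ell(u)=\p^s+2su\p^{s-2}+\cdots$. The right side of (\ref{noether}) is therefore
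\[
sp_x\p^{k+s-1}+\Bigl(\tbinom s2p_{xx}+sq_x+2s(\Delta U)p\Bigr)\p^{k+s-2}+\cdots ,
\]
and we arrive at (\ref{lead}) again. So for every $n\ge1$ each Noether operator is a series in the operators (\ref{basic}).

Suppose that such a series $\sum_j\theta_jR^j(U)\p$ is a differential operator. Its terms have different weights, so each of them is a differential operator. Setting $\eta_1=\dots=\eta_N=0$, we see that $\theta_j=0$ unless the scalar operator $R^j\p$ is differential. For constant $u$ this operator is $(\p^2+4u)^{j/2}\p$, whose binomial expansion terminates only if $j=2i$ with an integer $i\ge0$. For $i\ge2$ put $u=e^x$, so that $\Phi=\p^2+e^x(4+2\p^{-1})$. The part of $\Phi^i\p$ proportional to $e^{2x}$ is $e^{2x}f(\p)$, where
\[
f(\xi)=\Bigl(4+\frac2{\xi+1}\Bigr)(4\xi+2)\sum_{\substack{\alpha+\beta+\gamma=i-2\\ \alpha,\beta,\gamma\ge0}}(\xi+2)^{2\alpha}(\xi+1)^{2\beta}\xi^{2\gamma}.
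\]
The residue of $f$ at $\xi=-1$ is $-4(i-1)\ne0$, so $f$ is not a polynomial. Only $j=0$ and $j=2$ remain, and we have proved the following.

\begin{result}{I}
For every $A$ and every $n\ge1$, the Noether operators of the perturbation equation (\ref{pe}) are exactly the series
\[
P=\sum_{j\le j_0}\theta_jR^j(U)\p,\qquad \theta_j\in Z .
\]
The differential operators among them are exactly $\theta_0\p+\theta_2M(U)$.
\end{result}

The Hamiltonian structures can be read off from (I). Assume that $A$ is not Frobenius. By (\ref{trace}), the first row $(P^{00},\dots,P^{0N})$ of every Noether operator vanishes. In (\ref{nonlocal}) the first row of $C_1=PC_2$ then vanishes too, which contradicts $\eta_{0t}=K_n(\eta_0)$. The local case is included by taking $C_2=1$.

Assume now that $A$ is Frobenius. We identify $A^*$ with $A$ by means of $\tau$, so that the gradient of $\tau(aH_i(U))$ is $aG_i(U)$. By (I), the only candidates for a local Hamiltonian operator are
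\begin{equation}
P_{a,b}=a\p+bM(U),\qquad a,b\in A .
\label{pab}
\end{equation}
They are skew-adjoint. Their Jacobi identity is $\int\tau(ab\,S_1+b^2S_2)\,dx=0$, where
\[
S_1=X_1M'[\p X_2]X_3+\text{cycle},\qquad S_2=X_1M'[MX_2]X_3+\text{cycle}.
\]
Since $\p,M$ form a Hamiltonian pair, $S_1$ and $S_2$ are total derivatives of differential polynomials in $u,X_1,X_2,X_3$. They remain total derivatives when these arguments take values in $A$. Hence every $P_{a,b}$ is Hamiltonian. This is the lifting argument of \cite{MF2,SZ2,CMS}.

If $a,b\in\m$, the first row of $P_{a,b}$ vanishes and no Hamiltonian exists. In the other cases put
\begin{equation}
H=\begin{cases}
\displaystyle\tau\Bigl(\sum_{i=0}^{n}(-a)^ib^{-i-1}H_{n-1-i}(U)\Bigr), & b\notin\m,\\[4mm]
\displaystyle\tau\Bigl(\sum_{i\ge0}(-b)^ia^{-i-1}H_{n+i}(U)\Bigr), & b\in\m,\ a\notin\m .
\end{cases}
\label{ham}
\end{equation}
The second sum is finite because $b$ is nilpotent. We have $P_{a,b}G_i=aK_i+bK_{i+1}$, with $K_0=U_x$ and $K_{-1}=0$. When $P_{a,b}$ is applied to the gradient of $H$, either sum therefore telescopes to $K_n(U)$. This gives our main conclusion.

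\begin{result}{II}
Let $n\ge1$. If $A$ is not Frobenius, the perturbation equation (\ref{pe}) has no local or pseudo-differential Hamiltonian structure. If $A$ is Frobenius, the operators of its local Hamiltonian structures are exactly the $P_{a,b}$ with at least one of $a,b$ invertible. Any two of them are compatible, and (\ref{ham}) is a corresponding Hamiltonian.
\end{result}

For $A=\R[\eps]/(\eps^{N+1})$ we may take $\tau$ to be the coefficient of $\eps^N$. Then $P_{1,0}$ and $P_{0,1}$ are the operators $\hat J$ and $\hat M$ of \cite{MF}, and the whole family has $2N+2$ real parameters. The operators (\ref{pab}) are linear combinations of those obtained by varying the trace form as in \cite{SZ1}. What (II) adds is that there are no others, and that there are none at all without a trace form.

The Frobenius condition is easy to test. Let $\Sigma=\{a\in A:\m a=0\}$. The form $\tau(ab)$ is non-degenerate exactly when $\ker\tau$ contains no non-zero ideal. Every non-zero ideal has a non-zero element in $\Sigma$, and every subspace of $\Sigma$ is an ideal. So $A$ is Frobenius if and only if $\dim\Sigma=1$. When $I$ is generated by monomials, $\Sigma$ is spanned by the retained monomials that divide no other retained monomial. Consequently, \emph{a truncation by monomials gives a Hamiltonian system if and only if it has the form}
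\[
U=\sum_{i_1=0}^{N_1}\cdots\sum_{i_r=0}^{N_r}\eta_{i_1\cdots i_r}\,\eps_1^{i_1}\cdots\eps_r^{i_r}.
\]
In particular, truncation at a positive total order in two or more parameters never does.

The smallest example is (\ref{coupling}), where $U=u+\eps_1v+\eps_2w$ and $\Sigma$ is spanned by $\eps_1,\eps_2$. For $n=1$ it reads
\begin{equation}
\left\{\begin{array}{l}
u_t=u_{xxx}+6uu_x,\\
v_t=v_{xxx}+6(uv)_x,\\
w_t=w_{xxx}+6(uw)_x .
\end{array}\right.
\label{three}
\end{equation}
This system has the recursion operator $\Phi(U)$, the commuting symmetries $K_j(U)$ and the conserved components of all $H_j(U)$, and yet it is not Hamiltonian. The question of \cite{MMZ} thus has a negative answer for every equation of the KdV hierarchy. If the term $\eps_1\eps_2z$ is also retained, then (\ref{three}) acquires the equation $z_t=z_{xxx}+6(uz+vw)_x$ and becomes bi-Hamiltonian.

\medskip

One might still hope for a Hamiltonian operator that is not pseudo-differential. We show that this is impossible for periodic fields. Let $A$ be non-Frobenius, and let $\mathcal O$ be an open set of smooth $2\pi$-periodic $A$-valued functions which contains a real constant. Suppose that
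\begin{equation}
K_n(U)=P(U)\gamma(U),\qquad \gamma=\frac{\delta H}{\delta\eta},\qquad U\in\mathcal O,
\label{per}
\end{equation}
where $P(U)$ defines a Poisson bracket. We assume only that $(U,\psi)\mapsto P(U)\psi$ and $U\mapsto\gamma(U)$ are smooth maps between spaces of smooth periodic functions, and we call this a smooth Hamiltonian structure. Neither $P$ nor $H$ has to be local or translation invariant.

Let $\eta_{i,k}$ be the $k$-th Fourier coefficient of $\eta_i$, and put
\[
\Pi_{kl}=\sum_{i,j}\{\eta_{i,k},\eta_{j,l}\}\,e_i\otimes e_j,\qquad \ell(u)e^{\ii jx}=\sum_k\ell_{kj}(u)e^{\ii kx}.
\]
Brackets and derivatives are extended complex linearly. The Jacobi identity for two Fourier coefficients and $H$ gives
\begin{equation}
\Pi_{kl}'[K_n(U)]=\sum_j\ell_{kj}(U\otimes1)\Pi_{jl}+\sum_j\ell_{lj}(1\otimes U)\Pi_{kj}.
\label{fourier}
\end{equation}
We shall use this only for trigonometric polynomials $U$, for which the sums are finite.

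Let $\omega_k(c)=\sum_jg_jc^j(\ii k)^{s-2j}$ be the eigenvalues of (\ref{disp}), and let $\dot\omega_k=d\omega_k/dc$. We fix a transcendental real constant $c\in\mathcal O$. A rational linear relation among the $\omega_k(c)$ must then hold separately for each power of $c$. Therefore $\omega_k\ne0$ for $k\ne0$, and likewise $\dot\omega_k\ne0$. Further, $\omega_k+\omega_l=0$ only if $k+l=0$. Lastly, $\omega_j=\omega_k+\omega_l$ forces $j=k+l$ and $j^3=k^3+l^3$, and hence $kl(k+l)=0$.

At a constant $U=a\in A$ near $c$, equation (\ref{fourier}) becomes
\[
\bigl(\omega_k(a)\otimes1+1\otimes\omega_l(a)\bigr)\Pi_{kl}(a)=0 .
\]
Thus $\Pi_{kl}(c)=0$ for $k+l\ne0$. For $l=-k\ne0$ the first factor vanishes at $a=c$, and differentiation in a direction $b\in A$ gives $\dot\omega_k(\Delta b)\Pi_{k,-k}(c)=0$. So $\Pi_{k,-k}(c)\in Z\otimes\C$, and (\ref{trace}) yields
\begin{equation}
(\pi\otimes1)\Pi_{kl}(c)=0,\qquad (k,l)\ne(0,0).
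\label{vanish}
\end{equation}

By skew-symmetry, $H'[K_n(U)]=0$. Differentiating at $c$, we find that $\gamma(c)$ annihilates the image of $\ell(c)$. Hence $\gamma(c)$ is constant in $x$, so that $H'(c)[V]=\lambda(V_0)$ for some $\lambda\in A^*$, where $V_0$ is the mean value of $V$. For real-valued $U=u$ define
\[
Q_{kl}(u)=(\pi\otimes\lambda)\Pi_{kl}(u),
\]
and let an index $j$ after a semicolon denote the derivative at $c$ in the direction $e^{\ii jx}$. The derivative of (\ref{per}) at $c$ is
\[
\ell(c)V=P'(c)[V]\gamma(c)+P(c)\gamma'(c)[V].
\]
Take $V=e^{\ii kx}$ with $k\ne0$, apply $\pi$ and extract the $k$-th Fourier coefficient. The last term contributes nothing, by (\ref{vanish}) and the continuity of $P(c)$. We obtain
\begin{equation}
\omega_k=Q_{k0;k},\qquad k\ne0 .
\label{omega}
\end{equation}

On the other hand, for real-valued $u$ equation (\ref{fourier}) gives
\[
Q_{kl}'[K_n(u)]=\sum_j\ell_{kj}Q_{jl}+\sum_j\ell_{lj}Q_{kj}.
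\]
If $k,l\ne0$, every $Q$ on the right vanishes at $c$. One differentiation then gives $(\omega_j-\omega_k-\omega_l)Q_{kl;j}=0$, and so
\begin{equation}
Q_{kl;j}=0\quad\text{for all $j$, whenever } kl(k+l)\ne0 .
\label{first}
\end{equation}
Now let $k,l$ be distinct positive integers, and differentiate in both directions $e^{\ii kx}$ and $e^{\ii lx}$. The terms $(\omega_k+\omega_l)Q_{kl;kl}$ on the two sides cancel. Since $K_n$ is translation invariant, what remains is
\[
\text{const}\cdot Q_{kl;k+l}=\ell_{k0;k}Q_{0l;l}+\ell_{l0;l}Q_{k0;k}+\ell_{k,k-l;l}Q_{k-l,l;k}+\ell_{l,l-k;k}Q_{k,l-k;l}.
\]
The left side and the last two terms vanish by (\ref{first}). Moreover $\ell_{k0;k}=\dot\omega_k$, because $K_n''(c)[e^{\ii kx},1]=\dot\omega_ke^{\ii kx}$. Taking $l=1$ and using (\ref{omega}), we get
\[
\dot\omega_kQ_{01;1}+\dot\omega_1\omega_k=0,\qquad k\ge2 .
\]
This is impossible, since $\dot\omega_1\ne0$ and the polynomials $\omega_k$ and $\dot\omega_k$ have degrees $s$ and $s-2$ in $k$. We conclude:

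\begin{result}{III}
If $A$ is not Frobenius and $n\ge1$, the periodic perturbation equation (\ref{pe}) has no smooth Hamiltonian structure on any neighbourhood of a real constant solution.
\end{result}

We make no corresponding claim for decaying fields on the line, where our results cover the local and pseudo-differential structures of (II).

\medskip

The Frobenius criterion holds well beyond the KdV hierarchy, and it does not depend on integrability. Consider an $m$-component system in $\nu$ space variables,
\begin{equation}
u_t=K(u)=L(\p_x)u+K^{(d)}(u)+K^{(d+1)}(u)+\cdots,\qquad d\ge2,
\label{gen}
\end{equation}
where $K^{(j)}$ is a differential polynomial, homogeneous of degree $j$ in the fields, and $x$ does not occur explicitly. We make two assumptions for generic $\xi\in\C^\nu$.

\begin{itemize}
\item[(a)] The matrix $L(\xi)$ is diagonalizable, with distinct eigenvalues $\omega_\alpha(\xi)$ of any multiplicity and spectral projections $E_\alpha(\xi)$. No branch $\omega_\alpha$ is an affine function of $\xi$.
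\item[(b)] There is a constant vector $c\in\R^m$ with $L(0)c=0$ such that each $E_\alpha\Gamma E_\alpha$ is invertible on the range of $E_\alpha$. Here $\Gamma(\xi)$ is the symbol of the linearization of $K^{(d)}$ at $c$.
\end{itemize}

In words, every linear wave is dispersive, and a small constant background shifts its frequency. For (\ref{gen}) we consider operators $P=\sum_{j\ge0}P^{(j)}$ without explicit $x$, where the coefficients of $P^{(j)}$ are differential polynomials of degree $j$ in the fields. The operators may be pseudo-differential in $x_1$ and are differential in the other variables. This class includes all such operators whose coefficients are analytic at the zero solution. A Noether operator of $U_t=K(U)$, $U\in A^m$, is an $m\times m$ matrix operator with $B$-valued coefficients satisfying (\ref{noether}), with $K$ and $K'$ in place of $K_n$ and $\ell$.

We first show that, for a Noether operator $P$ and an ideal $W$ of $B$,
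\begin{equation}
P^{(0)}\equiv0\pmod W\quad\Longrightarrow\quad P\equiv0\pmod W .
\label{unique}
\end{equation}
Work modulo $W$, and suppose that $P^{(j)}$, $j\ge1$, is the first non-zero term. It satisfies (\ref{noether}) with $K$ replaced by its linear part. Polarize $P^{(j)}$ and insert the fields $b_iv_ie^{\zeta_i\cdot x}$, $1\le i\le j$, with $b_i\in A$ and $v_i\in\C^m$. The resulting symbol $S(v_1,\dots,v_j)$ obeys
\[
\sum_{i=1}^jS(v_1,\dots,L(\zeta_i)v_i,\dots,v_j)-L(\xi+\zeta_1+\dots+\zeta_j)S-SL(-\xi)^T=0 .
\]
This is a square linear system for the components of $S$. Its matrix is polynomial in $\xi,\zeta_1,\dots,\zeta_j$, and near a generic point its eigenvalues are the analytic functions
\[
\sum_{i=1}^j\omega_{\alpha_i}(\zeta_i)-\omega_\alpha(\xi+\zeta_1+\dots+\zeta_j)-\omega_\beta(-\xi).
\]
If one of them vanished identically, the mixed derivatives in $\zeta_1$ and $\xi$ would show that the Hessian of $\omega_\alpha$ is zero, contrary to (a). So the determinant is a non-zero polynomial. The components of $S$ are Laurent series in $\xi_1^{-1}$ with polynomial coefficients, and such series form an integral domain. Hence $S=0$ for all $b_i$, so that $P^{(j)}=0$. This contradiction proves (\ref{unique}).

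We next examine the symbol $S_0(\xi)$ of $P^{(0)}$. Put $\mathcal LX=L(\xi)X+XL(-\xi)^T$. The part of (\ref{noether}) of degree zero is $\mathcal LS_0=0$. We evaluate the part of degree $d-1$ at the constant field $U=ac$, $a\in A$. Its left side vanishes because $L(0)c=0$, and so
\[
(a^{d-1}\otimes1)\,\Gamma(\xi)S_0+(1\otimes a^{d-1})\,S_0\Gamma(-\xi)^T\in\operatorname{Im}\mathcal L .
\]
Subtract $1\otimes a^{d-1}$ times the same relation for $a=1$. For $X=\Delta(a^{d-1})S_0$ this gives
\[
\mathcal LX=0,\qquad \Gamma X\in\operatorname{Im}\mathcal L .
\]
We extend the scalars to an algebraically closed field containing the symbols. Let $F_\alpha$ be the spectral projection of $-L(-\xi)^T$ for the eigenvalue $\omega_\alpha(\xi)$, with $F_\alpha=0$ if this is not an eigenvalue. Then $\mathcal LX=0$ implies $E_\alpha X=XF_\alpha$, while $E_\alpha(\mathcal LY)F_\alpha=0$ for every $Y$. Therefore
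\[
E_\alpha\Gamma E_\alpha X=E_\alpha\Gamma XF_\alpha=0 .
\]
By (b), $E_\alpha X=0$ for all $\alpha$, that is, $X=0$. The powers $a^{d-1}$ span $A$, as one sees from the coefficient of the real variable $z$ in $(1+zb)^{d-1}$. Thus $P^{(0)}$ has its coefficients in $Z$, and by (\ref{unique}) so does $P$.

Let $\theta_1,\dots,\theta_\mu$ be a basis of $Z$. On real-valued fields write $P(u)=\sum_i\theta_iP_i(u)$. These fields form an invariant subsystem, so each $P_i$ is a Noether operator of (\ref{gen}). As in (\ref{basic}), $\sum_i\theta_iP_i(U)$ is then a Noether operator of the perturbation equation. It has the same term of degree zero as $P$, and hence equals $P$ by (\ref{unique}) with $W=0$.

If $A$ is not Frobenius, (\ref{trace}) now shows that the $m$ rows of $P$ belonging to $\pi(U)$ vanish, which excludes (\ref{nonlocal}). If $A$ is Frobenius and $K=P\,\delta H/\delta u$ is a local Hamiltonian structure, the substitution argument used for (\ref{pab}) shows that $P(U)$ and $\tau(H(U))$ form one for $K(U)$. We have established:

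\begin{result}{IV}
Let (\ref{gen}) satisfy (a) and (b). In the above class, the Noether operators of $U_t=K(U)$ are exactly the sums $\sum_i\theta_iP_i(U)$, where $\theta_i\in Z$ and the $P_i$ are Noether operators of (\ref{gen}). If $A$ is not Frobenius, the perturbation equation has no Hamiltonian structure in this class. If $A$ is Frobenius, it inherits every local Hamiltonian structure of (\ref{gen}) in this class.
\end{result}

The assumptions are quickly checked. The following table does so for the generalized KdV, Zakharov--Kuznetsov, AKNS and Boussinesq equations.
\[
\begin{array}{l|c|c|c}
\text{system}&\omega_\alpha&c&E_\alpha\Gamma E_\alpha\\ \hline
u_t=u_{xxx}+u^{d-1}u_x&\xi^3&1&\xi\\
u_t=u_{xxx}+u_{xyy}+6uu_x&\xi_1^3+\xi_1\xi_2^2&1&6\xi_1\\
u_t=u_{xx}-2u^2v,\ \ v_t=-v_{xx}+2uv^2&\pm\xi^2&(1,1)^T&\mp4E_\pm\\
u_t=v_x,\ \ v_t=u_{xxx}+2uu_x&\pm\xi^2&(1,0)^T&\pm E_\pm
\end{array}
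\]
Each of these systems is Hamiltonian, while its coupling (\ref{coupling}) has no Hamiltonian structure in the class considered. Assumption (b) cannot simply be dropped. The perturbation equation of $u_t=u_{xxx}$ consists of $N+1$ uncoupled copies, and is Hamiltonian for every $A$.

\medskip

Finally, we turn to the $1+2$ dimensional equations proposed in \cite{MF}, for which Ma \cite{Ma02} constructed a Hamiltonian pair. Fix $\eps\in\m$ and let $U$ depend also on a slow variable $y$. The equation is (\ref{pe}) with $\p$ replaced by
\[
D=\p_x+\eps\p_y .
\]
We allow differential operators in $\p_x,\p_y$ whose coefficients are smooth functions of $x$, $y$ and finitely many derivatives of the fields.

The Taylor shift $T=\exp(\eps x\p_y)$ is a finite sum, so both $T$ and $T^{-1}$ are differential operators. It preserves products and satisfies $\p_xT=TD$. Hence $V=TU$ solves the ordinary perturbation equation $V_t=K_n(V)$, in which $y$ is only a parameter. The local Hamiltonian structures and Noether operators of the two equations correspond under $T$.

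Let $P=\sum_{j=0}^hP_j\p_y^j$, with $P_h\ne0$ and the $P_j$ differential operators in $\p_x$, be a Noether operator of the equation for $V$. Then $P_h$ satisfies (\ref{noether}). The proof of (I) applies to it if we regard $V_y,V_{yy},\dots$ as additional fields and allow the constants to depend on $y$. In particular $P_h=p(y)\p_x^k+\cdots$ with $p\not\equiv0$.

Suppose that $h\ge1$. Then $P_{h-1}$ satisfies (\ref{noether}) with the additional term
\[
hP_h\,\bigl(\ell^*(1\otimes V)\bigr)_y=-2sh\,p\,(1\otimes V_y)\,\p_x^{k+s-2}+\cdots
\]
on the right. As long as the order of $P_{h-1}$ exceeds $k$, this term does not affect (\ref{lead}). We can therefore subtract finitely many solutions $\theta(y)R^j(V)\p_x$ of the homogeneous equation and reduce $P_{h-1}$ to the form $\tilde p\,\p_x^k+\tilde q\,\p_x^{k-1}+\cdots$. At this point (\ref{lead}) is replaced by
\[
\tilde p_x=0,\qquad \tilde q_x+2(\Delta V)\tilde p=2h\,p\,(1\otimes V_y).
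\]
So $\tilde p$ depends only on $y$. The variational derivative in $x$ of the second equation with respect to the field $\pi(V_y)$ gives $p=0$, a contradiction. Hence $h=0$ and
\[
P=\theta_0(y)\p_x+\theta_2(y)M(V),\qquad \theta_0(y),\ \theta_2(y)\in Z .
\]
Functions of $y$ commute with $\p_x$, so the arguments leading to (II) remain valid. When $A$ is Frobenius, the adjoint of $T$ with respect to $\iint\tau(X_1X_2)\,dx\,dy$ is $T^{-1}$, and the operator in the variable $U$ is $T^{-1}PT$. This yields our last result.

\begin{result}{V}
For $n\ge1$, the $1+2$ dimensional perturbation equation has a local Hamiltonian structure if and only if $A$ is Frobenius. In that case the local Hamiltonian operators invariant under its flow are exactly
\[
a(y-\eps x)\,D+b(y-\eps x)\bigl(D^3+4UD+2(DU)\bigr),
\]
where $a,b$ are arbitrary smooth $A$-valued functions of one variable, evaluated at $y-\eps x$ by their finite Taylor expansions in $\eps$.
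\end{result}

The Hamiltonian pair of \cite{Ma02} corresponds to the constant choices $(a,b)=(1,0)$ and $(0,1)$ for $A=\R[\eps]/(\eps^{N+1})$.

\end{document}
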